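# A short proof of Vasil'eva's theorem on widths of weighted Sobolev classes on John domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vasil'eva determined the orders of the Kolmogorov and linear widths of weighted Sobolev classes on a John domain, including their sharp dependence on the weights. We give a short proof of the whole theorem. It rests on one Poincaré inequality, valid on "cells with a hole", whose constant is controlled by a single finite measure. Repeatedly halving this measure gives nested partitions, and the problem becomes finite-dimensional.

## 1. Introduction

### The theorem

Let $\Omega\subset\mathbb R^d$ be a bounded domain, and put $\rho(x)=\operatorname{dist}(x,\mathbb R^d\setminus\Omega)$. We assume the *John condition* with constant $a>0$: there is $x_*\in\Omega$ such that every $x\in\Omega$ is joined to $x_*$ by a unit-speed curve $\gamma$ with $\gamma(0)=x$ and $\rho(\gamma(t))\ge at$. We may take $a\le1$.

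For measurable $g,v\ge0$, put
$$
W=W^r_{p,g}(\Omega)=\{f\in L_1^{\rm loc}(\Omega):\ |\nabla^rf|=g\varphi,\ \varphi\ge0,\ \|\varphi\|_p\le1\}.
$$
Let $X=L_{q,v}(\Omega)$, with norm $\|fv\|_q$. Functions that agree a.e. on $\{v>0\}$ are identified in $X$. The Kolmogorov and linear widths are
$$
d_n=\inf_{\dim Y\le n}\ \sup_{f\in W}\operatorname{dist}_X(f,Y),\qquad
\lambda_n=\inf_{\operatorname{rank}A\le n}\ \sup_{f\in W}\|f-Af\|_X,
$$
where $Y$ is a subspace of $X$ and $A:X\to X$ is bounded and linear. Allowing all linear maps $A:\operatorname{span}W\to X$ of rank at most $n$ gives the approximation numbers $\mathcal A_n\le\lambda_n$.

The hypotheses are as follows. A prime on an exponent denotes its conjugate.

- **(H1)** $r\in\mathbb N$, $1<p\le\infty$, $1\le q<\infty$, and $\delta:=1/\varkappa:=r/d+1/q-1/p>0$.
- **(H2)** $g=g_0\tilde g$ and $v=v_0\tilde v$, where $0\le g_0\in L_\alpha$, $0\le v_0\in L_\beta$, $p'<\alpha\le\infty$ and $q<\beta\le\infty$. Also $1/\tilde\varkappa:=\delta-1/\alpha-1/\beta\ge0$ and $w:=\tilde g\tilde v\in L_{\tilde\varkappa}$.
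- **(H3)** $\tilde g=\Lambda_1(\operatorname{dist}(\cdot,\Gamma_1))$ and $\tilde v=\Lambda_2(\operatorname{dist}(\cdot,\Gamma_2))$, with closed sets $\Gamma_i\subset\partial\Omega$. The $\Lambda_i$ are positive Borel functions with $\Lambda_i(t)\le c_0\Lambda_i(s)$ whenever $1/2\le t/s\le2$, and $\Lambda_2$ is nondecreasing.

Let $s_n$ be one of $d_n,\mathcal A_n,\lambda_n$. Put $u=q$ for $d_n$, and $u=\min\{q,p'\}$ for the other two. There are two cases.

- **Case I:** $p\ge q$ or $u\le2$. Put $\theta=\delta-(1/q-1/p)_+$.
- **Case II:** $p<q$ and $u>2$. Put
$$
\omega=\min\Big\{1,\frac{1/p-1/q}{1/2-1/u}\Big\},\qquad
\theta=\min\Big\{\delta+\omega\Big(\frac12-\frac1u\Big),\ \frac{\delta u}2\Big\}.
$$

A *step function* is constant on each of finitely many non-overlapping cubes in $\Omega$ and zero elsewhere. We write $g\in L_+(\Omega)$ if $g$ is the a.e. limit of step functions lying between $0$ and $g$.

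**Theorem.** *Assume (H1)–(H3).*

*(a) In Case II, suppose also that $\delta\ne\omega/u$. Then*
$$
\limsup_{n\to\infty}n^\theta s_n\le C(r,d,p,q,a,\alpha,\beta,c_0)\,\|gv\|_\varkappa .
$$

*(b) If $g,v\in L_+(\Omega)$, then, with a positive constant,*
$$
\liminf_{n\to\infty}n^\theta s_n\ge c(r,d,p,q)\,\|gv\|_\varkappa .
$$

This contains Theorem 1 of Vasil'eva [14]. Our $\theta$ is her $\theta_{p,q,r,d}$ for $d_n$, and her $\tilde\theta_{p,q,r,d}$ otherwise. The equality $\delta=\omega/u$ describes exactly her excluded cases:

- for $d_n$, it means $r/d=1/p$ if $p<2<q$, and $r/d=\omega/2$ (her $\eta_{pq}$) if $2\le p<q$;
- for $\mathcal A_n$ and $\lambda_n$, it means $r/d=\max\{1/p,1/q'\}$, with $p<2<q$.

Her statement also quotes Heinrich's general identity $\mathcal A_n=\lambda_n$ for compact embeddings [10]. We do not need it, since we estimate both quantities directly.

### Previous work

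Adaptive piecewise polynomial approximation goes back to Birman and Solomyak [3]. Vasil'eva treated weighted classes on a cube in [13] and on John domains in [14]. Besov [2] obtained the orders for unweighted classes on John domains; the account in [16] describes his proof as simpler than that of [14]. The later abstract scheme of [15] takes estimates on subtrees and partitions of individual pieces as hypotheses. I know of no proof of the weighted theorem other than that of [14].

That proof arranges the Whitney cubes into a tree by an inductive graph construction (Lemmas 1–3). It partitions trees and cubes by different algorithms and controls the overlaps of the resulting partitions (Lemmas 4–8). It derives a weighted embedding from Reshetnyak's integral representation and a Riesz potential estimate (Lemma 9). For the last step of that embedding, the weighted cube case, the discretization and the lower bound, it refers to two earlier papers.

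### What is new

The contribution is the proof, which makes three simplifications.

1. The tree consists of *all* small dyadic cubes well inside $\Omega$. Each cube chooses its parent independently, and the interior and the boundary are treated together.
2. One inequality (Lemma 2) handles all four weight factors through an *additive* measure, whose total mass is arbitrarily close to $\|gv\|_\varkappa^\varkappa$. The sharp dependence on the weights, and the cases $\alpha=\infty$ or $\beta=\infty$, then need no further argument.
3. The partitions are nested, so no overlap estimate is needed.

Two hypotheses of [14] also disappear: that $\Lambda_1$ decreases, and that $\tilde g=\tilde v=1$ when $\tilde\varkappa=\infty$.

Several devices are borrowed. The cells are modelled on Christ's cubes [5]. Dyadic rings appear in [6], and our way of splitting them resembles the box decomposition of [1]. Combining chains of balls with duality and maximal functions is familiar from Poincaré inequalities on John domains [4, 7]. The summation in Lemma 2 is Hedberg's trick [9]. Section 5 is a standard discretization in the manner of Maiorov, and Section 6 is the usual argument with bump functions. All these steps are proved here.

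### Classical tools

Let $\mathcal P$ be the space of polynomials of degree less than $r$. Besides the Hardy–Littlewood maximal theorem and Lebesgue's differentiation theorem, we use three facts.

**Poincaré's inequality** [11, §1.1.11]. If $B$ is a ball or a cube and $f,\nabla^rf\in L_1(B)$, then
$$
\min_{P\in\mathcal P}\int_B|f-P|\le C(r,d)(\operatorname{diam}B)^r\int_B|\nabla^rf|.
$$

**Auerbach's lemma**, with Hahn–Banach. A finite-dimensional subspace of a normed space has a basis of unit vectors whose coordinate functionals extend to the whole space with norm one.

**Widths of finite-dimensional balls** (Pietsch and Stesin for $p\ge q$, see [12, Ch. VI]; Kashin and Gluskin for $p<q$, see [8]). Let $B_p^N$ be the unit ball of $\ell_p^N$. For $1\le n\le N/2$, with constants depending only on $p,q$,
$$
s_n(B_p^N,\ell_q^N)\asymp
\begin{cases}
N^{(1/q-1/p)_+}&\text{in Case I},\\
\min\{1,N^{1/u}n^{-1/2}\}^{\omega}&\text{in Case II}.
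\end{cases}\tag{1}
$$

In Sections 2–5, implied constants depend only on $r,d,p,q,a,\alpha,\beta,c_0$. In particular, they do not depend on the parameter $h$ introduced next.

## 2. A tree of cubes

Let $h$ be an integer power of $2$ with $4\sqrt d\,h\le\rho(x_*)$. Call a half-open dyadic cube $Q$ *admissible* if its side $\ell(Q)$ is at most $h$ and $\rho\ge\operatorname{diam}Q$ on $Q$. Admissible cubes cover $\Omega$, and their dyadic subcubes are admissible.

Let $Q$ be admissible, with centre $x_Q$, diameter $D$, and $\ell(Q)<h$. We choose an admissible *parent* $\hat Q$ of side $2\ell(Q)$ and a curve $\gamma_Q$ from $x_Q$ to a point of $\hat Q$.

- If the dyadic cube of side $2\ell(Q)$ containing $Q$ is admissible, take it as $\hat Q$ and let $\gamma_Q$ be constant.
- Otherwise, let $\gamma_Q$ follow a John curve from $x_Q$ for time $4D/a$, stopping earlier if it reaches $x_*$. At its endpoint $\rho\ge4D$. So the dyadic cube of side $2\ell(Q)$ containing the endpoint is admissible, and we take it as $\hat Q$.

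Along the John curve, $\rho\ge\max\{at,D-t\}\ge aD/2$. Hence, in both cases, $\rho\ge aD/4$ on the set
$$
U_Q=Q\cup\hat Q\cup\{z:\operatorname{dist}(z,\gamma_Q)\le aD/4\}.
$$

The admissible cubes now form finitely many trees, rooted at the cubes of side $h$. Define the *cell* $\Omega_Q$ as the union of $Q$ and all its descendants.

The admissible cubes containing a point $x$ form a nested sequence, each the parent of the next. Together with their ancestors they form the *branch* of $x$. It has exactly one cube of each side $h,h/2,\dots$, and $x\in\Omega_Q$ if and only if $Q$ lies on it. Therefore *the cells of the cubes of a given side partition $\Omega$, and each cell is the disjoint union of the cells of its children.*

Let $Q^*$ be the closed ball with centre $x_Q$ and radius $6\operatorname{diam}Q/a$. Every cube $R$ with a parent satisfies $|x_R-x_{\hat R}|\le5\operatorname{diam}R/a$. Summing a geometric series gives
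$$
Q\subset\Omega_Q\subset Q^*.
$$
Comparing volumes, each cube has $\lesssim1$ children. Also $U_Q\subset Q^*$.

The estimate we need from (H3) is
$$
\tilde v(x)\,\tilde g(z)\lesssim w(y)\qquad(x\in\Omega_Q,\ z\in U_Q,\ y\in Q).\tag{2}
$$
Indeed, $x,y,z\in Q^*$ and $\rho(y),\rho(z)\gtrsim D$. Hence $\operatorname{dist}(z,\Gamma_1)\asymp\operatorname{dist}(y,\Gamma_1)$ and $\operatorname{dist}(x,\Gamma_2)\lesssim\operatorname{dist}(y,\Gamma_2)$. By (H3), $\tilde g(z)\lesssim\tilde g(y)$ and $\tilde v(x)\lesssim\tilde v(y)$.

For $f\in W$ we have $\nabla^rf\in L_1^{\rm loc}(\Omega)$, because $\alpha>p'$ and $\tilde g$ is locally bounded. Let $P_B\in\mathcal P$ denote a best approximation to $f$ in $L_1(B)$.

**Lemma 1.** *If $Q$ is admissible and $\ell(Q)<h$, then*
$$
\sup_{Q^*}|P_Q-P_{\hat Q}|\lesssim\ell(Q)^{r-d}\int_{U_Q}|\nabla^rf|.\tag{3}
$$
*For a.e. $x\in\Omega$, $P_Q(x)\to f(x)$ as $Q$ runs down the branch of $x$.*

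*Proof.* Join $Q$ to $\hat Q$ by a chain $Q,B_1,\dots,B_k,\hat Q$ with $k\lesssim1$. The $B_i$ are balls of radius $aD/4$ whose centres run from one end of $\gamma_Q$ to the other in steps of length at most $aD/4$. Consecutive members $B,B'$ of the chain lie in $U_Q$ and share a ball of radius $\gtrsim D$. By equivalence of norms on $\mathcal P$ and Poincaré's inequality,
$$
\sup_{Q^*}|P_B-P_{B'}|\lesssim D^{-d}\int_{B\cap B'}\big(|f-P_B|+|f-P_{B'}|\big)\lesssim D^{r-d}\int_{U_Q}|\nabla^rf|.
$$
Summing along the chain gives (3).

All sufficiently small cubes on the branch of $x$ contain $x$. If $x$ is a Lebesgue point of $f$, then for these cubes
$$
|P_Q(x)-f(x)|\lesssim\frac1{|Q|}\int_Q|P_Q-f(x)|\le\frac2{|Q|}\int_Q|f-f(x)|\to0.\qquad\square
$$

## 3. The key inequality

Extend functions by zero outside $\Omega$. For $1\le\tau<\infty$ and $y\in\Omega$, put
$$
M_\tau\psi(y)=\sup_{\text{admissible }Q\ni y}\Big(\frac1{|Q^*|}\int_{Q^*}|\psi|^\tau\Big)^{1/\tau}.
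$$
By the maximal theorem, $M_\tau$ is bounded on $L_t$ for $\tau<t\le\infty$, uniformly in $h$. For $\psi\in L_t$, the function $M_\tau\psi$ decreases to $|\psi|$ a.e. as $h\downarrow0$.

Fix exponents $b\in(p',\alpha)$ and $c\in(q,\beta)$. Then $b'<p$ and $c'<q'$. Define
$$
G=w\cdot M_bg_0\cdot M_cv_0,\qquad \mu(E)=\int_EG^\varkappa .
$$
By Hölder's inequality and (H2), $\mu$ is finite. As $h\downarrow0$ we have $G\downarrow gv$ a.e., so
$$
\mu(\Omega)\to\|gv\|_\varkappa^\varkappa.\tag{4}
$$

A *ring* is either a cell $\Omega_Q$ or a difference $\Omega_Q\setminus\Omega_H$, where $H$ is a descendant of $Q$. Write $\|f\|_E=\|fv\|_{L_q(E)}$.

**Lemma 2.** *Let $f\in W$, with $|\nabla^rf|=g\varphi$. For every ring $E=\Omega_Q$ or $E=\Omega_Q\setminus\Omega_H$,*
$$
\|f-P_Q\|_E\lesssim\mu(E)^\delta\,\|M_{b'}\varphi\|_{L_p(E)}.
$$

*Proof.* Let $\mathcal R$ be the set of proper descendants $R$ of $Q$ whose cells meet $E$. We claim that
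$$
|R\cap E|\ge|R|/2\qquad(R\in\mathcal R).\tag{5}
$$
Since $R\subset\Omega_Q$, only the hole matters. If $\ell(R)\le\ell(H)$, then $\Omega_R$ is not contained in $\Omega_H$ and so is disjoint from it. If $\ell(R)>\ell(H)$, then $\Omega_H$ lies in the cell of a single cube of side $\ell(R)/2$. It therefore meets at most one of the $2^d$ dyadic subcubes of $R$ of that side. This proves (5).

Let $\psi\ge0$ with $\|\psi\|_{q'}\le1$. Telescoping along branches, by Lemma 1, we get
$$
\int_E|f-P_Q|\,v\psi\le\sum_{R\in\mathcal R}|R|\,t_R,
\qquad t_R:=\frac1{|R|}\int_{\Omega_R}|P_R-P_{\hat R}|\,v\psi.
$$
Put $F=G\cdot M_{b'}\varphi\cdot M_{c'}\psi$. By (3), (2) and Hölder's inequality, for a.e. $y\in R$,
$$
t_R\lesssim\ell(R)^r\,w(y)\Big(\frac1{|R^*|}\int_{R^*}g_0\varphi\Big)\Big(\frac1{|R^*|}\int_{R^*}v_0\psi\Big)\le\ell(R)^rF(y).\tag{6}
$$

Let $\sigma=d/(d+r)$ and $I=\|F\|_{L_\sigma(E)}$. Since $1/\sigma=1/\varkappa+1/p+1/q'$ and $\|M_{c'}\psi\|_{q'}\lesssim1$, Hölder's inequality gives
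$$
I\lesssim\mu(E)^\delta\|M_{b'}\varphi\|_{L_p(E)}.
$$
Raise (6) to the power $\sigma$ and integrate over $R\cap E$. By (5), this gives a second bound, $t_R\lesssim\ell(R)^{-d}I$.

A point lies in at most one dyadic cube of each side. Using (5) again, and then both bounds on $t_R$, we obtain
$$
\begin{aligned}
\sum_{R\in\mathcal R}|R|\,t_R
&\le2\int_E\ \sum_{R\in\mathcal R,\ R\ni y}t_R\,dy
\lesssim\int_E\sum_{j\in\mathbb Z}\min\{2^{jr}F(y),\,2^{-jd}I\}\,dy\\
&\lesssim\int_EF^\sigma I^{1-\sigma}=I.
\end{aligned}
$$
Here the sum over $j$ splits into two geometric series at $2^{j(d+r)}=I/F(y)$, and it vanishes if $I$ or $F(y)$ is zero. Taking the supremum over $\psi$ proves the lemma. $\square$

Since $\tilde v$ is bounded and $\beta>q$, we have $\mathcal P\subset X$. Applying Lemma 2 to the cells of the roots shows that $W\subset X$.

## 4. Nested partitions

**Lemma 3.** *Let $t>0$. A ring $E$ with $\mu(E)\le2t$ is a disjoint union of $\lesssim1$ rings of $\mu$-measure at most $t$.*

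*Proof.* We may assume $\mu(E)>t$. Empty pieces are discarded.

First let $E=\Omega_Q$. Among $Q$ and its descendants, choose $R$ of least side with $\mu(\Omega_R)>t$. It exists because $\mu$ is finite and absolutely continuous and $|\Omega_R|\lesssim|R|$. Split $E$ into $\Omega_Q\setminus\Omega_R$ and the cells of the children of $R$. Each piece has measure at most $t$.

Now let $E=\Omega_Q\setminus\Omega_H$. On the path from $Q$ down to $H$, let $R$ be the last cube with $\mu(\Omega_R\setminus\Omega_H)>t$, and let $R'$ be the next one. The rings $\Omega_Q\setminus\Omega_R$ and $\Omega_{R'}\setminus\Omega_H$ have measure at most $t$. The rest of $E$ consists of the cells of the other children of $R$, and we apply the first case to each of them. $\square$

Fix any $m>\|gv\|_\varkappa^\varkappa$. By (4), choose $h$ so that $\mu(\Omega)\le m$.

Let $\mathcal E_0$ be the partition of $\Omega$ into the cells of the roots. Obtain $\mathcal E_{k+1}$ from $\mathcal E_k$ by applying Lemma 3, with $t=2^{-k-1}m$, to each ring of measure greater than $t$. There are fewer than $2^{k+1}$ such rings. By induction:

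- $\mu(E)\le2^{-k}m$ for all $E\in\mathcal E_k$;
- each member of $\mathcal E_k$ is a union of $\lesssim1$ members of $\mathcal E_{k+1}$;
- $\#\mathcal E_k\le\#\mathcal E_0+C2^k$.

From now on we consider only $k$ with $2^k\ge\#\mathcal E_0$, so that $\#\mathcal E_k\lesssim2^k$.

## 5. The upper bound

It suffices to treat $d_n$ and $\lambda_n$. For each ring $E$, choose an Auerbach basis $(e_{E,i})_i$ of $\{P\mathbf 1_E:P\in\mathcal P\}\subset X$, with norm-one coordinate functionals $e^*_{E,i}$ on $L_{q,v}(E)$. Put
$$
\Pi_kf=\sum_{E\in\mathcal E_k}\sum_ie^*_{E,i}(f|_E)\,e_{E,i}.
$$
This is a bounded operator on $X$ of rank $\lesssim2^k$. On each $E$ it is a projection onto the polynomials of norm at most $\dim\mathcal P$. Hence $\|f-\Pi_kf\|_E\lesssim\inf_{P\in\mathcal P}\|f-P\|_E$.

For $f\in W$ we have $\|M_{b'}\varphi\|_p\lesssim1$, so Lemma 2 gives
$$
\big\|\big(\|f-\Pi_kf\|_E\big)_{E\in\mathcal E_k}\big\|_{\ell_p}\lesssim m^\delta2^{-k\delta}.\tag{7}
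$$
Comparing the $\ell_q$ and $\ell_p$ norms, we get
$$
\|f-\Pi_kf\|_X\lesssim m^\delta\,2^{-k\delta+k(1/q-1/p)_+}.\tag{8}
$$

We shall show that, for all large $j$,
$$
s_n\lesssim m^\delta2^{-j\theta}\qquad\text{whenever }n\ge C2^j.\tag{9}
$$
This gives $\limsup n^\theta s_n\lesssim m^\delta$, and letting $m\downarrow\|gv\|_\varkappa^\varkappa$ proves part (a).

In Case I, (9) follows at once from (8). Consider Case II.

Since the partitions are nested, $(\Pi_{k+1}-\Pi_k)f$ is a linear combination of the $e_{E,i}$ with $E\in\mathcal E_{k+1}$. Let $T_kf$ be its vector of coefficients, and let $S_k$ send a vector of coefficients to the corresponding combination. Thus $\Pi_{k+1}-\Pi_k=S_kT_k$, and $T_k$ is continuous on $X$. We pad the vectors with zeros to length $N_k=L2^k$, for a fixed integer $L\ge2$. Then
$$
\|S_k\|_{\ell_q\to X}\lesssim1,\qquad \|T_kf\|_{\ell_p}\lesssim m^\delta2^{-k\delta}\quad(f\in W).\tag{10}
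$$
The first bound holds because the rings are disjoint. For the second, let $E'\in\mathcal E_k$ be the ring containing $E$. The coefficient of $e_{E,i}$ is at most $\|f-\Pi_{k+1}f\|_E+\|f-\Pi_kf\|_{E'}$ in absolute value. Each $E'$ occurs $\lesssim1$ times, so (7) applies.

Put $J=\lceil ju/2\rceil$ and $\eta=|\delta-\omega/u|>0$. Let $k_*=j$ if $\delta>\omega/u$, and $k_*=J$ otherwise. For $j\le k<J$, set
$$
n_k=\lceil2^{j-\eta|k-k_*|}\rceil .
$$
Then $1\le n_k\le N_k/2$ and $\operatorname{rank}\Pi_j+\sum_kn_k\le C2^j$. In the decomposition
$$
f=\Pi_jf+\sum_{k=j}^{J-1}S_kT_kf+(f-\Pi_Jf),
$$
keep the first term and drop the last. Approximate each $T_kf$ in $\ell_q^{N_k}$ according to (1), using a subspace of dimension at most $n_k$ for $d_n$, or a linear map of rank at most $n_k$ for $\lambda_n$. By (8) and (10), for $n\ge C2^j$,
$$
m^{-\delta}s_n\lesssim\sum_{k=j}^{J-1}2^{-k\delta}\big(2^{k/u}n_k^{-1/2}\big)^\omega+2^{-J\delta}.
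$$
Since $\omega\le1$, the $k$th term of the sum is at most
$$
2^{-k_*(\delta-\omega/u)-j\omega/2}\cdot2^{-\eta|k-k_*|/2}.
$$
The first factor equals $2^{-j(\delta+\omega(1/2-1/u))}$ if $k_*=j$, and is $\asymp2^{-j\delta u/2}$ if $k_*=J$. In both cases it is $\lesssim2^{-j\theta}$. The second factor has bounded sum over $k$, and $2^{-J\delta}\le2^{-j\theta}$. This proves (9). $\square$

## 6. The lower bound

In this section constants depend only on $r,d,p,q$. We may assume $\|gv\|_\varkappa>0$.

By Fatou's lemma there are step functions $0\le g_*\le g$ and $0\le v_*\le v$ with $\int(g_*v_*)^\varkappa>\frac12\int(gv)^\varkappa$. Both are locally constant outside a closed null set. Hence there are finitely many disjoint open dyadic cubes $K_1,K_2,\dots$ in $\Omega$ and constants $g_i,v_i>0$ such that $g\ge g_i$ and $v\ge v_i$ on $K_i$, and
$$
m:=\sum_im_i>\tfrac12\|gv\|_\varkappa^\varkappa,\qquad\text{where } m_i=(g_iv_i)^\varkappa|K_i|.
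$$

Given $N$, cut $K_i$ into $\lceil(Nm_i/m)^{1/d}\rceil^d$ equal cubes. This yields at least $N$ cubes, and we keep $N$ of them. For large $N$, each such cube $K\subset K_i$ satisfies $(g_iv_i)^\varkappa|K|\ge m/(2N)$.

Fix a nonzero, nonnegative smooth function with compact support in $(0,1)^d$. Let $\psi_K$ be its translated and dilated copy in $K$, normalized by $\|\psi_K\|_X=1$. By scaling,
$$
\|\nabla^r\psi_K/g\|_{L_p(K)}\lesssim\big(g_iv_i|K|^\delta\big)^{-1}\lesssim(N/m)^\delta.
$$
So the map $S\xi=\sum_K\xi_K\psi_K$ sends $c_1(m/N)^\delta B_p^N$ into $W$, for a constant $c_1>0$. By Hölder's inequality, the map
$$
Tf=\Big(\int_Kf\,\psi_K^{q-1}v^q\Big)_K
$$
has norm at most $1$ from $X$ to $\ell_q^N$ (for $q=1$, read $\psi_K^0=1$). Moreover, $TS$ is the identity.

An approximating subspace $Y$ for $W$ therefore gives the subspace $TY$ for this ball, with no larger error. Likewise, a linear map $A$ on $\operatorname{span}W$ gives $TAS$. For all three choices of $s_n$, it follows that
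$$
s_n\gtrsim\|gv\|_\varkappa\,N^{-\delta}\,s_n(B_p^N,\ell_q^N).
$$

Now apply (1). Taking $N=2n$ gives the rate $n^{-\theta}$ in Case I and the rate $n^{-\delta-\omega(1/2-1/u)}$ in Case II. In Case II, taking $N=2\lceil n^{u/2}\rceil$ also gives $n^{-\delta u/2}$, and the larger of these two rates is $n^{-\theta}$. This proves part (b). $\square$
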